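\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bo}{{\rm O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title[Equal balls and optimal Robin eigenvalues]{Asymptotic behaviour of the range in which equal balls minimise eigenvalues of the Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin Laplacian, Eigenvalues, Optimisation, Optimal transport, Hypercontractivity}
\subjclass[2020]{35P15, 49Q10, 49Q22, 47D07}

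\begin{document}

\begin{abstract}
We study for which boundary parameters $\alpha>0$ the union of $n$ balls of radius $r$ minimises the $n^{\rm th}$ Robin eigenvalue among subsets of $\R^N$ of the same volume. We prove that it is the unique minimiser, also for the sum of the first $n$ eigenvalues, whenever $\alpha r\leq N/(\log N+C)$, where $C$ is an absolute constant. The range previously known for all $n$ was of order $1/(N\log N)$. Our range is optimal up to the value of $C$: for large $N$ and $n>N$, equal balls are not minimisers for any $\alpha$ with $\alpha r\geq N/(\log N-16)$. Thus the transition value proposed by Antunes, Freitas and Kennedy is asymptotically correct in high dimensions, uniformly in $n$, although it is never exact.
\end{abstract}

\maketitle

\section{Introduction}

Among sets of given volume, the first eigenvalue of the Robin Laplacian with a positive boundary parameter $\alpha$ is smallest for a ball \cite{boss,dane,buda}, and the second is smallest for two equal balls \cite{kenn1}. For higher eigenvalues the answer depends in general on $\alpha$ \cite{kenn2}. Minimisers exist in a relaxed sense \cite{bugi}, and some of their qualitative properties are known \cite{nahon}.

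Let $B_n\subset\R^N$ be the union of $n$ disjoint balls of radius $r_n=(V/n\omega_N)^{1/N}$, where $\omega_N$ is the volume of the unit ball, so that $|B_n|=V$. Antunes, Freitas and Kennedy \cite{afk} showed that the infimum $\lambda_n^*$ of the $n^{\rm th}$ eigenvalue among sets of volume $V$ satisfies
\begin{equation}\label{eq:afk}
\lambda_n^*(V,\alpha)\leq\lambda_n(B_n,\alpha)\leq N\alpha/r_n,
\end{equation}
and conjectured that the first inequality is an equality below a transition value of order $n^{1/N}$. Guided by computations in the plane, they also singled out a candidate for this value when $n\geq N+1$. It is the parameter $\alpha_n$ at which $N+1$ of the balls can be replaced by one ball of the same total volume without changing $\lambda_n$. The product $\alpha_nr_n$ depends only on $N$.

The conjecture, recorded as \cite[Open Problem~4.38]{bfk}, was proved in a version for unions of rectangles by Freitas and Kennedy \cite{frke}. Recently Dai, Long and Sun \cite{dls} proved that $B_n$ minimises both $\lambda_n$ and $\lambda_1+\dots+\lambda_n$ among general sets, provided that
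\[
\alpha r_n\leq\Bigl(32+\max\Bigl\{16,\sqrt{6\log\bigl(128\min\{n,(64N)^N\}\bigr)}\Bigr\}\Bigr)^{-2}.
\]
This gives the power $n^{1/N}$ but leaves the location of the transition open. The right-hand side never exceeds $48^{-2}$, and for large $n$ it is of order $1/(N\log N)$.

Our aim is to locate the transition. We prove that $B_n$ is the unique minimiser for all $n$ and $N$ as soon as $\alpha r_n\leq N/(\log N+C)$, with an absolute constant $C$ (Theorem~\ref{th:main}). We then show that, for $n\geq N+1$, the first value of $\alpha$ at which $B_n$ ceases to be optimal, the last value at which it is optimal, and $\alpha_n$ are all of the form
\[
\frac{N}{\log N+\bo(1)}\left(\frac{n\omega_N}{V}\right)^{1/N}\qquad\text{as }N\to\infty,
\]
uniformly in $n$ (Theorem~\ref{th:transition}). For large $n\leq N$ we obtain the correct order, which is $\alpha r_n\asymp N/\log n$.

As in \cite{dls}, and in the work on graphs \cite{lot}, we write the vector $U$ of the first $n$ eigenfunctions as $|U|\xi$. Our last step also has the structure of the argument in \cite{dls}: directions near which $\xi$ concentrates are separated from the remaining ones along an averaged layer. The main difference is that we never cut the domain, since new boundary is too expensive when $\alpha r_n$ is large. Instead we split $|U|^2$ by a smooth partition of unity and transport each part to the ground state of a ball, in the spirit of the transport proofs of isoperimetric and Sobolev inequalities \cite{cnv,mavi,fmp}. This yields logarithmic Sobolev inequalities with potentials; compare the r\^ole of mixtures in \cite{els}. The term $\log N$ then comes from Gross's hypercontractivity argument \cite{gross}, in the form used for heat kernel bounds \cite{davies}. For other spectral consequences of hypercontractivity, see \cite{milman}.

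Section~\ref{sec:opt} contains the proof of optimality. In Section~\ref{sec:trans} we show that the range obtained is sharp, and we close with a discussion of what remains open.

\section{Optimality of $n$ equal balls}\label{sec:opt}

Let $N\geq2$ and let $\Omega\subset\R^N$ be bounded, open and Lipschitz, possibly disconnected, with outer unit normal $\nu$ and surface measure $\sigma$. We denote by $\lambda_1(\Omega,\alpha)\leq\lambda_2(\Omega,\alpha)\leq\dots$ the eigenvalues of
\[
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\nu}+\alpha u=0\quad\text{on }\partial\Omega,
\]
that is, of the form $Q(u)=\int_\Omega|\nabla u|^2\,dx+\alpha\int_{\partial\Omega}u^2\,d\sigma$ on $H^1(\Omega)$. Integrals are over $\Omega$ unless otherwise indicated. The letters $c$ and $C$ denote positive \emph{absolute} constants, which may change from line to line; in particular, they do not depend on $N$.

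\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let $N\geq2$, $n\geq1$, $V>0$ and
\begin{equation}\label{eq:range}
0<\alpha r_n\leq\frac{N}{\min\{\log N+C,\;C\log(2n)\}}.
\end{equation}
Then every $\Omega$ of volume $V$ satisfies
\[
\lambda_n(\Omega,\alpha)\geq\frac1n\sum_{j=1}^n\lambda_j(\Omega,\alpha)\geq\lambda_n(B_n,\alpha).
\]
The second inequality is strict unless $\Omega$ is a disjoint union of $n$ equal balls. In particular, the first inequality in \eqref{eq:afk} is an equality.
\end{theorem}

Since $\lambda_j(t\Omega,\alpha)=t^{-2}\lambda_j(\Omega,t\alpha)$, we may take $r_n=1$. Let $B$ be the unit ball, and write
\[
a=\alpha/N,\qquad \lambda=\lambda_1(B,\alpha).
\]
Taking $C$ large in \eqref{eq:range} makes $a$ smaller than any given absolute constant. We assume throughout this section that $a\leq1/4$.

Let $f$ be the square of the normalised first eigenfunction of $B$. We identify radial functions with functions of $r=|x|$, and define $\gamma$ by $f'=-2r\gamma f$. Then $\gamma(1)=\alpha$ and
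\begin{equation}\label{eq:riccati}
r\gamma'+N\gamma-r^2\gamma^2=\lambda,\qquad r\gamma''+(N+1-2r^2\gamma)\gamma'=2r\gamma^2 .
\end{equation}
Moreover $\gamma(r)=\sum_k2\lambda/(j_{N/2-1,k}^2-\lambda r^2)$, where $j_{p,k}$ are the positive zeros of the Bessel function $J_p$. So $\gamma$ is a power series in $r^2$ with positive coefficients. From \eqref{eq:riccati} we get $\gamma(0)=\lambda/N\geq(1-a)\alpha$ and $\gamma''(0)=2\gamma(0)^2/(N+2)$, and then
\begin{equation}\label{eq:gamma}
(1-a)\alpha\leq\gamma\leq\alpha,\qquad \tfrac12a\alpha r\leq\gamma'\leq4a\alpha r,\qquad \int_B(1-r^2)f\,dx\leq\frac4N .
\end{equation}
The last bound follows by integrating $\dv((1-r^2)fx)$ over $B$.

\subsection{A Faber--Krahn type result for partitions of unity}

A \emph{weight} is a strictly positive function in $C^\infty(\overline\Omega)$, and a \emph{partition} is a finite family $p=(p_i)$ of weights with sum $1$. The letter $\mu$ always denotes a weight of integral $1$, which we identify with a probability measure. Put $\bar p_i=\int p_i\,d\mu$, $\mu_i=p_i\mu/\bar p_i$ and
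\[
I_\mu(p)=\sum_i\int p_i\log\frac{p_i}{\bar p_i}\,d\mu,\qquad J_\mu(p)=\sum_i\int\frac{|\nabla p_i|^2}{p_i}\,d\mu .
\]
By convexity, merging members of a partition increases neither quantity. If $q^i=(q^i_k)_k$ is a partition for each $i$, then
\begin{equation}\label{eq:chain}
I_\mu\bigl((p_iq^i_k)_{i,k}\bigr)=I_\mu(p)+\sum_i\bar p_iI_{\mu_i}(q^i),
\end{equation}
and the same identity holds for $J$.

By Brenier's theorem \cite{bren}, there is a convex $1$-Lipschitz function on $\R^N$ whose gradient $T$ pushes $\mu$ forward to $f\,dx$. Both densities are smooth and bounded away from $0$ and $\infty$, and the target $B$ is convex. Caffarelli's interior regularity theorem \cite{caff}, \cite[Theorem~3.3]{defi} therefore shows that $T$ is smooth in $\Omega$. Thus $DT$ is symmetric positive definite and $f(T)\det DT=\mu$. We call $T$ the \emph{transport map} of $\mu$. Since $T\in BV_{\rm loc}(\R^N)$, we have $T\in W^{1,1}(\Omega)$, which justifies all uses of the divergence theorem below.

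Let $\phi(t)=t-1-\log t$. For a positive definite matrix $A$, put
\[
d=d(A)=\tr\phi(A)=\tr A-N-\log\det A.
\]
From $|t-1|+|\log t|\leq C(\phi(t)+\sqrt{\phi(t)})$ we obtain
\begin{equation}\label{eq:matrix}
\|A-\Id\|\leq C(d+\sqrt d),\qquad |\tr A-N|+|\log\det A|\leq C(d+\sqrt{Nd}).
\end{equation}
We measure how far $\mu$ is from the ground state of a unit ball by
\[
\cA(\mu)=\int\Bigl(d(DT)+\frac1N\bigl|\nabla\log\mu+2\gamma(T)T\bigr|^2\Bigr)d\mu+\int_{\partial\Omega}(1-T\cdot\nu)\mu\,d\sigma .
\]

\begin{proposition}\label{prop:fk}
There are absolute constants $a_0,c_0,C_0>0$ such that, for $a\leq a_0$, the following holds with some $\Lambda=\Lambda(N,\alpha)\in(0,\alpha]$. For a weight $\rho$ of integral $m$, define $\cG(\rho)=m\bigl(\delta^*(\rho/m)-\log m\bigr)$, where
\[
\delta^*(\mu)=\sup_p\Bigl\{I_\mu(p)+c_0\sum_i\bar p_i\cA(\mu_i)-\frac{C_0}NJ_\mu(p)\Bigr\}.
\]
Then
\begin{equation}\label{eq:fk}
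Q(\sqrt\rho)\geq\lambda m+\Lambda\bigl(m-|\Omega|/\omega_N+\cG(\rho)\bigr).
\end{equation}
\end{proposition}

We postpone the proof to Sec.~\ref{sec:transport} and assume $a\leq a_0$ until then. Note that $0\leq\delta^*<\infty$, and that \eqref{eq:chain} gives, for every partition $p$,
\begin{equation}\label{eq:split}
\cG(\rho)\geq\sum_i\cG(p_i\rho)+\sum_i\int\Bigl(p_i\log p_i-\frac{C_0}N\frac{|\nabla p_i|^2}{p_i}\Bigr)\rho\,dx .
\end{equation}

\subsection{Logarithmic Sobolev inequalities}

For $\kappa>0$, let
\[
\delta_\mu(\kappa)=\sup_p\Bigl\{I_\mu(p)-\frac\kappa{2N}J_\mu(p)\Bigr\}\geq0 .
\]
In the next lemma the error is independent of the dimension for every $\kappa>1$. This is what produces the coefficient $1$ in front of $\log N$ in \eqref{eq:range}.

\begin{lemma}\label{lem:sharp}
We have
\[
\delta_\mu(\kappa)\leq\begin{cases}C(1+\cA(\mu))/(\kappa-1)&\text{if }1<\kappa\leq2,\\ \cA(\mu)+CN\log(2/\kappa)&\text{if }0<\kappa\leq1.\end{cases}
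\]
\end{lemma}

\begin{proof}
Fix $p$, and let $T$ and $S_i$ be the transport maps of $\mu$ and $\mu_i$. Put $d=d(DT)$, $g=\nabla\log\mu+2\gamma(T)T$ and $L_i=\log\det DS_i-\log\det DT$. All these maps have the same target density, so $I_\mu(p)=\sum_i\int p_iL_i\,d\mu$. For vector fields $Z_i$ to be chosen, we use
\begin{multline}\label{eq:div}
\sum_i\int p_i\bigl[\dv Z_i+Z_i\cdot(g+\nabla\log p_i)-2\gamma(T)Z_i\cdot T\bigr]d\mu\\
=\sum_i\int_{\partial\Omega}p_i\,Z_i\cdot\nu\,\mu\,d\sigma ,
\end{multline}
together with $\sum_ip_i|g+\nabla\log p_i|^2=|g|^2+\sum_i|\nabla p_i|^2/p_i$. We now drop the index $i$.

Suppose first that $\kappa=1/(1-2\varepsilon)$ with $0<\varepsilon\leq1/4$. Take
\[
Z=S-T+(1-\varepsilon)\varphi T,\qquad \varphi=1-S\cdot T\in[0,2].
\]
On $\partial\Omega$, write $s=1-S\cdot\nu$ and $t=1-T\cdot\nu$. Since $|S-\nu|^2\leq2s$ and $|T-\nu|^2\leq2t$,
\[
\varphi=s+t-(S-\nu)\cdot(T-\nu)\leq(\sqrt s+\sqrt t)^2\leq\frac s{1-\varepsilon}+\frac t\varepsilon ,
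\]
and so $Z\cdot\nu\leq t/\varepsilon$. In $\Omega$,
\[
\dv Z=\tr\bigl[(\Id-(1-\varepsilon)T\otimes T)DS\bigr]-\tr DT+(1-\varepsilon)(\varphi\tr DT-S\cdot DT\,T).
\]
The first trace is at least $N+\log\varepsilon+\log\det DS$. By \eqref{eq:matrix}, we have $\tr DT\geq(1-\varepsilon)N-Cd/\varepsilon$ and $\|DT\|\leq C(1+d)$. Hence
\[
\dv Z\geq L+N\varphi/\kappa-C(1+d)/\varepsilon .
\]
Next, $Z$ is a convex combination of $S-T$ and $S-(S\cdot T)T$, each of which has squared length at most $2\varphi$. Thus
\[
Z\cdot(g+\nabla\log p)\geq-\frac{N\varphi}\kappa-\frac\kappa{2N}|g+\nabla\log p|^2 .
\]
Finally $Z\cdot T\leq1-|T|^2$, so the third term in \eqref{eq:div} contributes at least $-8a$, by \eqref{eq:gamma}. Inserting these bounds in \eqref{eq:div} proves the first estimate.

For $\kappa\leq1$, take $Z=\sqrt\kappa\,(S-T)$. Then $Z\cdot\nu\leq1-T\cdot\nu$, $2\gamma Z\cdot T\leq N$, and
\[
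\dv Z\geq L-d+\frac N2\log\kappa,\qquad Z\cdot(g+\nabla\log p)\geq-2N-\frac\kappa{2N}|g+\nabla\log p|^2 .
\]
The second estimate follows from \eqref{eq:div}.
\end{proof}

By duality, a bound on $\delta_\mu$ is a logarithmic Sobolev inequality with a potential. Norms in the next two lemmas are taken with respect to $\mu$, and $\Ent(u^2)=\int u^2\log(u^2/\|u\|_2^2)\,d\mu$.

\begin{lemma}\label{lem:dual}
Given $\kappa,\varepsilon>0$, there is $W\in L^\infty(\Omega)$ with $\int W\,d\mu\leq\delta_\mu(\kappa)+\varepsilon$ such that
\[
\Ent(u^2)\leq\frac{2\kappa}N\|\nabla u\|_2^2+\int Wu^2\,d\mu\qquad\text{for all }u\in H^1(\Omega).
\]
\end{lemma}

\begin{proof}
Let $F(u)=\frac{2\kappa}N\|\nabla u\|_2^2-\Ent(u^2)$. For $w\in L^1$, let $\Phi(w)$ be the infimum of $\sum_iF(u_i)$ over finite families of nonnegative $u_i\in H^1(\Omega)$ with $\sum_iu_i^2=w$, and let $\Phi(w)=\infty$ if there is no such family. The Sobolev and Jensen inequalities give
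\begin{equation}\label{eq:crude}
0\leq\Ent(u^2)\leq C_\mu\log(2+\|\nabla u\|_2)\qquad\text{if }\|u\|_2=1,
\end{equation}
with $C_\mu$ depending on $\mu$ and $\Omega$. Hence $\Phi$ is bounded below by a multiple of $-\|w\|_1$. It is also convex and positively homogeneous. We claim that
\[
\liminf_{k\to\infty}\Phi(w_k)\geq-\delta_\mu(\kappa)\qquad\text{whenever }w_k\to1\text{ in }L^1.
\]
Granting this, the Hahn--Banach theorem and homogeneity provide a linear minorant $w\mapsto-\int Ww\,d\mu$ of $\Phi$ whose value at $1$ is at least $-\delta_\mu(\kappa)-\varepsilon$. This is the lemma.

To prove the claim, consider families representing $w_k$ for which $\sum_iF(u_i)$ is bounded above. By \eqref{eq:crude}, $\sum_i\|\nabla u_i\|_2^2$ is bounded. Merging a subfamily into the single function $(\sum u_i^2)^{1/2}$ does not increase the Dirichlet integral. The members with $\|\nabla u_i\|_2>R\|u_i\|_2$ have total entropy $\bo(R^{-2}\log R)$, uniformly in $k$, and we merge them. For the other members, the functions $u_i^2/\|u_i\|_2^2$ lie in a fixed compact subset of $L^s$ for some $s>1$, and the entropy is uniformly continuous on bounded sets of densities in $L^s$. We cover this compact set by finitely many small balls and merge the members assigned to each ball.

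Thus, at an arbitrarily small cost, the number of members may be taken independent of $k$. We pass to weak limits in $H^1$, under which $F$ is lower semicontinuous. It remains to show that $\sum_iF(u_i)\geq-\delta_\mu(\kappa)$ when $\sum_iu_i^2=1$. If $(u_i^2)$ is a partition, this is the definition of $\delta_\mu$. In general $(u_i)$ takes values in the convex set $\{u_i\geq0,\ \sum u_i\geq1,\ \sum u_i^2\leq1\}$, and so is an $H^1$ limit of smooth maps with values there. Adding a small positive constant to each component and normalising reduces to the previous case.
\end{proof}

\subsection{The entropy bound}

For a smooth map $\xi$ from $\overline\Omega$ to the unit sphere of $\R^l$, put
\[
\mathcal S(\mu,\xi)=-\int\log\Bigl(\int(\xi(x)\cdot\xi(x'))^2\,d\mu(x')\Bigr)d\mu(x).
\]

\begin{lemma}\label{lem:trace}
For any positive numbers $\kappa_1,\kappa_2,\dots$ with finite sum,
\[
\mathcal S(\mu,\xi)\leq\sum_{k\geq1}2^{-k}\delta_\mu(\kappa_k)+\frac1N\sum_{k\geq1}\kappa_k(\log2+2^{-k})\int|\nabla\xi|^2d\mu .
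\]
\end{lemma}

\begin{proof}
Let $H$ be the operator in $L^2(\mu)$ associated with the form $\|\nabla u\|_2^2$ on $H^1(\Omega)$. Its semigroup is Markovian and has a bounded kernel at positive times, since $\Omega$ is Lipschitz \cite[Sec.~2.4]{davies}. Fix $M\geq1$ and $\varepsilon>0$, and let $W_k$ be given by Lemma~\ref{lem:dual} for $\kappa=\kappa_k$.

Define $P(t)$ and $W(t,\cdot)$ by $P(0)=2$ and
\[
P'=\frac{2N}{\kappa_k}(P-1),\qquad W(t,\cdot)=\frac{P'}{P^2}W_k\qquad\text{while }2^k\leq P<2^{k+1}.
\]
Then $P$ reaches $2^{M+1}$ at a time $t_*\leq\frac1{2N}\sum_k\kappa_k(\log2+2^{-k})$. If $\partial_tu=-Hu-Wu$, with initial value between two positive constants, then Gross's computation gives
\[
\|u\|_P^P\frac d{dt}\log\|u\|_P=\frac{P'}{P^2}\Bigl(\Ent(u^P)-\frac{2\kappa_k}N\|\nabla u^{P/2}\|_2^2-\int W_ku^Pd\mu\Bigr)\leq0 .
\]
By positivity and density, the propagator $K$ from time $0$ to time $t_*$ is a contraction from $L^2$ to $L^{2^{M+1}}$. As $\mu$ is a probability measure, interpolation yields
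\begin{equation}\label{eq:hs}
\|e^{-\varepsilon H}K\|_{HS}^2\leq\|e^{-\varepsilon H}K\|_{2\to\infty}^2\leq\|e^{-\varepsilon H}\|_{1\to\infty}^{2^{-M}} .
\end{equation}

Put $\tau=2(t_*+\varepsilon)$. Extend $W$ by zero up to time $\tau/2$, and then by reflection up to time $\tau$. Then $\overline W:=\int_0^\tau W\,dt=\sum_{k\leq M}2^{-k}W_k$, and the left-hand side of \eqref{eq:hs} is the trace of the propagator over $[0,\tau]$. By the Feynman--Kac formula, this trace is
\[
\int\exp\Bigl(-\int_0^\tau W(t,X_t)\,dt\Bigr)d\mathbb L(X),
\]
where $\mathbb L$ is the finite measure on loops of period $\tau$ whose marginals are the cyclic products of heat kernels of $H$. This measure is invariant under the shifts $X\mapsto X_{\cdot+s}$. Averaging over $s\in[0,\tau]$ and using Jensen's inequality, we find
\[
\|e^{-\varepsilon H}K\|_{HS}^2\geq\int\exp\Bigl(-\frac1\tau\int_0^\tau\overline W(X_s)\,ds\Bigr)d\mathbb L(X)=\tr e^{-\tau H-\overline W}.
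\]

Choose coordinates in $\R^l$ in which $\int\xi\otimes\xi\,d\mu$ is diagonal, with entries $s_i$, and discard the components with $s_i=0$. The functions $\psi_i=\xi_i/\sqrt{s_i}$ are orthonormal, and $\sum_is_i=1$. Hence
\begin{align*}
\log\tr e^{-\tau H-\overline W}&\geq\log\sum_i\exp\Bigl(-\tau\|\nabla\psi_i\|_2^2-\int\overline W\psi_i^2\,d\mu\Bigr)\\
&\geq-\sum_is_i\log s_i-\tau\int|\nabla\xi|^2d\mu-\int\overline W\,d\mu .
\end{align*}
Finally,
\[
-\sum_is_i\log s_i=-\int\sum_i\xi_i^2\log s_i\,d\mu\geq-\int\log\Bigl(\sum_is_i\xi_i^2\Bigr)d\mu=\mathcal S(\mu,\xi).
\]
Combine these bounds with \eqref{eq:hs}, let $M\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:entropy}
For all $\mu$ and $\xi$,
\[
\mathcal S(\mu,\xi)\leq\delta^*(\mu)+\frac18+\frac{\log N+C}N\int|\nabla\xi|^2d\mu .
\]
\end{proposition}

\begin{proof}
Let $\delta_0=\delta_\mu(4C_0)\leq\delta^*(\mu)$ and $\Gamma=\delta^*(\mu)-\delta_0+1$. Choose $p$ with $I_\mu(p)-2C_0J_\mu(p)/N\geq\delta_0-1$. The definition of $\delta^*$ gives
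\[
c_0\sum_i\bar p_i\cA(\mu_i)+\frac{C_0}NJ_\mu(p)\leq\Gamma ,
\]
and hence also $I_\mu(p)\leq\delta_0+2\Gamma$. Applying \eqref{eq:chain} with the same partition $q$ for every $i$, we see that $\delta_\mu(\kappa)\leq I_\mu(p)+\sum_i\bar p_i\delta_{\mu_i}(\kappa)$. By Lemma~\ref{lem:sharp},
\[
\delta_\mu(\kappa)-\delta_0\leq\begin{cases}C\Gamma/(\kappa-1)&\text{if }1<\kappa\leq2,\\ C\Gamma+CN\log(2/\kappa)&\text{if }0<\kappa\leq1.\end{cases}
\]
Given an integer $k_0\geq1$, let $k_1=k_0+\lceil\log_2N\rceil$ and choose
\[
\kappa_k=\begin{cases}4C_0&\text{if }k\leq k_0,\\ 1+2^{-k/2}&\text{if }k_0<k\leq k_1,\\ 2^{k_1-k}&\text{if }k>k_1.\end{cases}
\]
Then $\sum_k2^{-k}\delta_\mu(\kappa_k)\leq\delta_0+C\Gamma2^{-k_0/2}$. For a suitable absolute $k_0$ this is at most $\delta_0+\Gamma/8\leq\delta^*(\mu)+1/8$. Since $\sum_k\kappa_k(\log2+2^{-k})\leq\log N+C$, Lemma~\ref{lem:trace} gives the result.
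\end{proof}

\subsection{Orthonormal families}

We now use orthogonality to remove the additive error $1/8$.

\begin{proposition}\label{prop:family}
Let $U\in C^\infty(\overline\Omega;\R^l)$ vanish nowhere, and suppose that
\begin{equation}\label{eq:bessel}
\int(U\cdot e)^2dx\leq1\qquad\text{for every unit vector }e .
\end{equation}
Put $\rho=|U|^2$, $\xi=U/|U|$ and $E(w)=\int w|\nabla\xi|^2dx$. Then
\[
\cG(\rho)\geq-\frac\beta NE(\rho),\qquad\beta=\min\{\log N+C,\;C\log(2l)\}.
\]
\end{proposition}

\begin{proof}
For unit vectors, let
\[
\dist(e,e')=\sqrt{1-(e\cdot e')^2}=|e\otimes e-e'\otimes e'|/\sqrt2,
\]
and write $s(x,x')=\dist(\xi(x),\xi(x'))$. Fix $\theta=1/20$. Call $e$ \emph{heavy} if the integral of $\rho$ over $\{\dist(\xi,e)\leq\theta\}$ is at least $3/4$. Let $\Omega_0$ be the set of $x$ for which $\xi(x)$ is not heavy.

\emph{Step 1: two lower bounds.} We show that, for any weight $w\leq\rho$ of integral $m$ and any $t>0$,
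\begin{align}
\cG(w)&\geq-m\log\Bigl(\frac1m\iint e^{-ts^2}w(x)w(x')\,dx\,dx'\Bigr)-\frac{Ct}NE(w),\label{eq:G1}\\
\cG(w)&\geq\frac14\int_{\Omega_0}w\,dx-\frac m8-\frac{\log N+C}NE(w).\label{eq:G2}
\end{align}
Let $P_x$ be the Gaussian measure on $\R^{l\times l}$ with mean $2\sqrt t\,\xi(x)\otimes\xi(x)$ and identity covariance. Divide $\R^{l\times l}$ into finitely many cells of positive measure, and let $q_i(x)$ be their $P_x$-measures. Then $q$ is a partition, and $\sum_i|\nabla q_i|^2/q_i\leq8t|\nabla\xi|^2$ by the Cauchy--Schwarz inequality. We refine the division along a sequence generating the Borel sets. Relative entropies and Hellinger affinities then converge to those of the underlying measures. In particular, $\sum_i\sqrt{q_i(x)q_i(x')}\to e^{-ts(x,x')^2}$.

With $\mu=w/m$, Jensen's inequality gives
\[
I_\mu(q)\geq-\sum_i\bar q_i\log\frac{(\int\sqrt{q_i}\,d\mu)^2}{\bar q_i}\geq-\log\sum_i\Bigl(\int\sqrt{q_i}\,d\mu\Bigr)^2 .
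\]
In the limit this yields \eqref{eq:G1}.

Next, apply \eqref{eq:split} to $w$ and $q$, and estimate each $\cG(q_iw)$ by Proposition~\ref{prop:entropy}. Writing $d\pi_x=(\xi(x)\cdot\xi(x'))^2w(x')\,dx'$, we get
\[
\cG(w)\geq\int w(x)\sum_iq_i(x)\log\frac{q_i(x)}{\int q_i\,d\pi_x}\,dx-\frac m8-\frac{\log N+C+Ct}NE(w).
\]
By \eqref{eq:bessel}, $\pi_x$ has mass at most $1$. So the inner sum is nonnegative, and it converges to the relative entropy of $P_x$ with respect to $\widetilde P_x=\int P_{x'}\,d\pi_x(x')$. Consider the half-space
\[
Y=\{y:\ y\cdot(\xi(x)\otimes\xi(x))>2\sqrt t\,(1-\theta^2/2)\}.
\]
We have $P_x(Y)=1-\eta$, and $P_{x'}(Y)\leq\eta$ if $s(x,x')>\theta$, where $\eta$ depends only on $t$ and tends to $0$ as $t\to\infty$. Hence $\widetilde P_x(Y)\leq3/4+\eta$ for $x\in\Omega_0$. For such $x$ the relative entropy is therefore at least
\[
(1-\eta)\log\frac{1-\eta}{3/4+\eta}+\eta\log\eta .
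\]
As $\log(4/3)>1/4$, this exceeds $1/4$ for some absolute $t$. Fatou's lemma gives \eqref{eq:G2}.

\emph{Step 2: separating the heavy directions.} Two heavy vectors cannot be at a distance in $(2\theta,8\theta]$, since \eqref{eq:bessel} would then give $\frac32(1-81\theta^2)\leq1$. Choose a maximal family $e_1,\dots,e_k$ of heavy vectors at mutual distances greater than $2\theta$, and hence greater than $8\theta$. Put $\tau=\min_j\dist(\xi,e_j)$, with $\tau=1$ if $k=0$. By maximality, $\{\tau>2\theta\}\subset\Omega_0$. Let $R=\int_{\{\tau>2\theta\}}\rho\,dx$.

Divide $(2\theta,4\theta)$ into $400$ equal open intervals. For one of them, the set where $\tau$ lies in that interval has $\rho$-mass at most $R/400=\theta^2R$. Let $\Theta$ be smooth and nondecreasing, equal to $0$ to the left of this interval and to $\pi/2$ to its right, with $\Theta'\leq C$. The functions
\[
\chi_0=\sin\Theta(\tau),\qquad\chi_j=\cos\Theta(\dist(\xi,e_j))\quad(1\leq j\leq k)
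\]
are smooth, and at each point at most two of them are nonzero. They satisfy
\begin{equation}\label{eq:cut}
\sum_j\chi_j^2=1,\quad\ \sum_j|\nabla\chi_j|^2\leq C|\nabla\xi|^2,\quad\ \sum_j\int\rho\chi_j^2\log\chi_j^2\,dx\geq-\theta^2R .
\end{equation}
We apply \eqref{eq:split} with $p_j=(\chi_j^2+\varepsilon)/(1+(k+1)\varepsilon)$, bound each $\cG(p_j\rho)$ by \eqref{eq:G1} or \eqref{eq:G2}, and let $\varepsilon\to0$. It is therefore enough to estimate the right-hand sides of those inequalities at $w_j=\chi_j^2\rho$. Let $m_j=\int w_j\,dx$; a term with $m_0=0$ may be omitted.

\emph{Step 3: estimating the parts.} For $j\geq1$, let
\[
v_j=m_j^{-2}\iint s^2w_j(x)w_j(x')\,dx\,dx'.
\]
In this integral $s^2\leq64\theta^2=4/25$. Also, \eqref{eq:bessel} gives $m_j(1-v_j)\leq1$, so $m_j<3/2$. With $t=25/4$ we have $e^{-ts^2}\leq1-3s^2$, and the first term on the right of \eqref{eq:G1} is at least
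\[
m_j\log\frac{1-v_j}{1-3v_j}\geq m_jv_j\geq\frac2{m_j}\cdot\frac34\,\theta^2\int_{\{\tau>2\theta\}}w_j\,dx\geq\theta^2\int_{\{\tau>2\theta\}}w_j\,dx .
\]
The second inequality holds because $e_j$ is heavy.

The function $w_0$ vanishes outside $\{\tau>2\theta\}\subset\Omega_0$. Hence \eqref{eq:G2} gives the lower bound $m_0/8-(\log N+C)E(w_0)/N$. Alternatively, take $t=\theta^{-2}\log(8l)$ in \eqref{eq:G1}. Since $m_0\leq l$, the argument of the logarithm is at most $3/4+1/8$, which gives the lower bound $m_0/8-C\log(2l)E(w_0)/N$.

The positive terms obtained for $j=0,\dots,k$ add up to at least $\theta^2R$, and so they cancel the loss in \eqref{eq:cut}. The remaining terms add up to at least $-\beta E(\rho)/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Recall that $|\Omega|=n\omega_N$. Let $U=(u_1,\dots,u_n)$ consist of the first $n$ orthonormal eigenfunctions, each chosen to be supported in one component of $\Omega$. Approximate $U$ in $H^1$ by smooth maps, append a small positive constant as a further component, and multiply by a factor tending to $1$ so that \eqref{eq:bessel} holds. Propositions~\ref{prop:fk} and~\ref{prop:family} apply to these maps with $l=n+1$. Since $U\mapsto|U|$ is continuous in $H^1$, we obtain in the limit
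\[
Q(|U|)\geq n\lambda-a\beta E,\qquad E=\int\bigl(|\nabla U|^2-|\nabla|U||^2\bigr)dx\geq0 .
\]
If the constant in \eqref{eq:range} is large enough, then $a\leq a_0$ and $a\beta<1$. Thus
\[
\sum_{j=1}^n\lambda_j(\Omega,\alpha)=Q(|U|)+E\geq n\lambda+(1-a\beta)E\geq n\lambda .
\]

If equality holds, then $E=0$, so $U/|U|$ is locally constant where $U\neq0$. By analyticity and linear independence, the $u_j$ are then supported in distinct components $\Omega_j$. Apply \eqref{eq:fk} on $\Omega_j$ with $m=|\Omega_j|/\omega_N$, using $\delta^*\geq0$. By density,
\[
\lambda_1(\Omega_j,\alpha)\geq\lambda-\Lambda\log(|\Omega_j|/\omega_N).
\]
Summing over $j$ and using the strict concavity of the logarithm, we find that $|\Omega_j|=\omega_N$ and $\lambda_1(\Omega_j,\alpha)=\lambda$ for all $j$. So there are no other components. Each $\Omega_j$ is a ball, since balls are the only bounded Lipschitz minimisers of $\lambda_1$ at given volume \cite{buda}.
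\end{proof}

\subsection{The transport argument}\label{sec:transport}

It remains to prove Proposition~\ref{prop:fk}. Throughout, $a$ is smaller than a suitable absolute constant. To obtain an inequality which is exact for the ball we need three more radial functions. The first two are
\[
b(r)=\frac1{f(r)}\int_r^1\gamma'f\,dt,\qquad h=\gamma+b .
\]
By \eqref{eq:riccati}, the function $(\gamma+r\gamma'-(N-1)b)f$ is a constant $\Lambda_0$, and $\Lambda_0\geq\alpha f(1)$. Equivalently,
\begin{equation}\label{eq:b}
Nb-r\gamma'=h-\Lambda_0/f .
\end{equation}
Integrating $\dv(bfx)=hf-\Lambda_0$ over $B$ shows that $\Lambda:=\int_Bhf\,dx=\Lambda_0\omega_N$. Since $f$ decreases, $b\leq\alpha-\gamma$; also $(N-1)b\leq\gamma+r\gamma'$. With \eqref{eq:gamma}, this gives
\begin{equation}\label{eq:h}
0\leq b\leq\min\{a\alpha,4a\},\quad\ (1-a)\alpha\leq h,\Lambda\leq\alpha,\quad\ 0\leq h'=2r\gamma b\leq8a\alpha .
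\end{equation}

The third function is $\zeta(r)=(r^Nf)^{-1}\int_0^r(h-\Lambda)ft^{N-1}dt$. It is smooth, it satisfies $\zeta(1)=0$, and
\begin{equation}\label{eq:zeta}
r\zeta'+(N-2r^2\gamma)\zeta=h-\Lambda .
\end{equation}
Differentiate this equation and evaluate it at a maximum point of $|\zeta'|$ on $[0,1]$, where $r\zeta'\zeta''\geq0$. As $\|\zeta\|_\infty\leq\|\zeta'\|_\infty$, we get $\frac N2\|\zeta'\|_\infty\leq8a\alpha+6\alpha\|\zeta'\|_\infty$. Therefore
\begin{equation}\label{eq:zetabound}
|\zeta'|\leq Ca^2,\qquad|\zeta|\leq Ca^2(1-r).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:fk}]
Fix a partition $p$ and put $\mu=\rho/m$, $w_i=p_i\rho$ and $m_i=\int w_i\,dx$. Let $T_i$ be the transport map of $\mu_i=w_i/m_i$, and set
\[
A_i=DT_i,\quad z_i=\frac{f(T_i)}\rho,\quad\ell_i=\log\frac{p_i}{m_i},\quad g_i=\nabla\log\rho+2\gamma(T_i)T_i .
\]
Then $z_i\det A_i=e^{\ell_i}$. We also write
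\begin{gather*}
d_i=d(A_i),\qquad D_i=d_i+\min\{|\log z_i|,|\log z_i|^2\},\\
\overline T=\sum_ip_iT_i,\quad\ v=\sum_ip_i|T_i-\overline T|^2\leq1,\quad\ j=\sum_i\frac{|\nabla p_i|^2}{p_i},\quad\ \cJ=\frac1N\int\rho j\,dx,\\
\cR=\sum_i\int w_i\Bigl(D_i+\frac{|g_i|^2}N\Bigr)dx+\sum_i\int_{\partial\Omega}w_i(1-T_i\cdot\nu)\,d\sigma .
\end{gather*}
In pointwise computations we drop the index $i$, evaluate radial functions at $r=|T|$, and write $A_{rr}=T\cdot AT/r^2$.

\emph{Step 1: a vector field for each part.} Let $K=100$ and define
\[
X=(\gamma+e)T,\qquad e=e(r,\rho)=\int_r^1\gamma'(t)\min\{f(t)/\rho,K\}\,dt .
\]
The function $e$ is $C^1$, and $e_*=\partial_\rho(\rho e)$ satisfies $0\leq e_*\leq e\leq Ca\alpha(1-r)$. Put
\[
\cL=\tfrac14|\nabla\log\rho|^2+\rho^{-1}\dv(\rho X)-\lambda+\Lambda_0/\rho-h .
\]
We claim that
\begin{equation}\label{eq:point}
\cL\geq h\ell+c\alpha D+\tfrac18|g|^2 .
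\end{equation}
Write $z_K=\min\{z,K\}$ and $G=Ne+\Lambda_0/\rho$. Expanding the divergence and using \eqref{eq:riccati} gives
\begin{multline*}
\cL=\tfrac14|g|^2+e_*T\cdot(g-2\gamma T)+(\gamma+e)(\tr A-N)\\
+(1-z_K)r\gamma'(A_{rr}-1)+G-z_Kr\gamma'-h .
\end{multline*}

Suppose that $z\leq K$. Then $e=bz$ and $e_*=0$, and $G-zr\gamma'=zh$ by \eqref{eq:b}. Hence
\[
\cL=\tfrac14|g|^2+h\bigl(\ell+d+\phi(z)\bigr)+(z-1)\bigl[b(\tr A-N)-r\gamma'(A_{rr}-1)\bigr].
\]
Here $|z-1|\leq C\min\{1,\sqrt{\phi(z)}\}$, and $b\sqrt N\leq2\sqrt a\,\alpha$ by \eqref{eq:h}. By \eqref{eq:matrix}, the last term is at most $C\sqrt a\,\alpha(d+\phi(z))$ in absolute value. Since $d+\phi(z)\geq cD$, \eqref{eq:point} follows.

Suppose that $z>K$. By \eqref{eq:gamma} we have $N\gamma'\geq-\frac\alpha4f'/f$. Substituting $u=f(t)/\rho$ in the definition of $e$, and using $\Lambda_0\geq\alpha f(1)$, we obtain
\[
G\geq\frac\alpha4\int_0^z\min\{1,K/u\}\,du=25\alpha\bigl(1+\log(z/100)\bigr)\geq5\alpha\log z .
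\]
In this case $b\leq e$. Also, \eqref{eq:matrix} gives $\tr A-N\geq-N/4-Cd$. Consequently
\begin{align*}
e_*T\cdot(g-2\gamma T)&\geq-\tfrac18|g|^2-CaNe,\\
(\gamma+e)(\tr A-N)&\geq h(\ell+d-\log z)-\tfrac14Ne-Ca\alpha d,\\
(1-K)r\gamma'(A_{rr}-1)-Kr\gamma'&\geq-Ca\alpha(1+d).
\end{align*}
Thus $\cL\geq\frac18|g|^2+h\ell+\frac12\alpha d+\frac12G-\alpha\log z-2\alpha$. The last three terms add up to at least $\alpha\log z$, which proves \eqref{eq:point}.

Let $\mathcal D=Q(\sqrt\rho)-\lambda m+\Lambda(|\Omega|/\omega_N-m)$. Since $\int w_ih(T_i)\,dx=\Lambda m_i$, the divergence theorem gives
\[
\mathcal D=\sum_i\int w_i\cL_i\,dx+\int\rho\sum_i\nabla p_i\cdot X_i\,dx+\sum_i\int_{\partial\Omega}w_i(\alpha-X_i\cdot\nu)\,d\sigma .
\]
From $|\gamma+e-\alpha|\leq Ca\alpha(1-r)$ we get $\alpha-X\cdot\nu\geq\frac\alpha2(1-T\cdot\nu)$. For fixed $\rho$, the map $T\mapsto X$ is $2\alpha$-Lipschitz. Since $\sum_i\nabla p_i=0$, it follows that $|\sum_i\nabla p_i\cdot X_i|\leq2\alpha\sqrt{jv}$. Therefore
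\begin{equation}\label{eq:step1}
\mathcal D\geq\sum_i\int w_ih(T_i)\ell_i\,dx+c\alpha\cR-2\alpha\int\rho\sqrt{jv}\,dx .
\end{equation}

\emph{Step 2: the transport maps nearly agree.} On $\partial\Omega$ we have
\[
v\leq\sum_ip_i|T_i-\nu|^2\leq2\sum_ip_i(1-T_i\cdot\nu),
\]
and so $\int\dv(\rho v\overline T)\,dx\leq2\cR$. In $\Omega$,
\[
\nabla v=\sum_i|T_i-\overline T|^2\nabla p_i+2\sum_ip_i(A_i-\Id)(T_i-\overline T).
\]
With $\bar d=\sum_ip_id_i$, \eqref{eq:matrix} gives
\[
|\nabla v|\leq2\sqrt{jv}+C\bigl(\bar d+\sqrt{v\bar d}\,\bigr),\qquad\dv\overline T\geq\tfrac34N-C\bar d-\sqrt j .
\]
Moreover $|\nabla\log\rho|\leq2\alpha+\sum_ip_i|g_i|$. By Young's inequality and $v\leq1$,
\[
\rho^{-1}\dv(\rho v\overline T)\geq\frac N4v-C\bar d-\frac CN\Bigl(j+\sum_ip_i|g_i|^2\Bigr).
\]
Hence $N\int\rho v\,dx\leq C(\cR+\cJ)$, and so
\begin{equation}\label{eq:step2}
\int\rho\sqrt{jv}\,dx\leq C\sqrt{\cJ(\cR+\cJ)} .
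\end{equation}

\emph{Step 3: replacing $h$ by its mean.} Let $\psi$ be the truncation of $\ell$ to $[-N,N]$. By \eqref{eq:matrix} we have $|\ell|\leq C(D+\sqrt{ND})$, so that $\psi^2\leq CND$ and $|\ell-\psi|\leq CD$. By \eqref{eq:zeta},
\[
w^{-1}\dv(w\psi\zeta T)=(h-\Lambda)\ell+\zeta T\cdot\nabla\log p+\mathcal E
\]
almost everywhere, where
\begin{align*}
\mathcal E={}&\psi\bigl[\zeta(\tr A-N)+r\zeta'(A_{rr}-1)+\zeta T\cdot(g+\nabla\log p)\bigr]\\
&+(h-\Lambda)(\psi-\ell)-\mathbf 1_{\{|\ell|\geq N\}}\,\zeta T\cdot\nabla\log p .
\end{align*}
Using \eqref{eq:matrix}, \eqref{eq:h}, \eqref{eq:zetabound} and $\mathbf 1_{\{|\ell|\geq N\}}\leq|\psi|\leq N$, we find
\[
|\mathcal E|\leq Ca^2\bigl(ND+|g|^2+|\nabla\log p|^2\bigr).
\]
As in Step~1, $|\sum_i\nabla p_i\cdot\zeta(T_i)T_i|\leq Ca^2\sqrt{jv}$. On the boundary, $|\psi\zeta|\leq Ca\alpha(1-T\cdot\nu)$. Integrating against $w_i$, summing over $i$ and using \eqref{eq:step2}, we obtain
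\begin{equation}\label{eq:step3}
\Bigl|\sum_i\int w_i(h(T_i)-\Lambda)\ell_i\,dx\Bigr|\leq Ca\alpha(\cR+\cJ).
\end{equation}

For small $a$, the estimates \eqref{eq:step1}--\eqref{eq:step3} give
\[
\mathcal D\geq\Lambda\Bigl(\sum_i\int w_i\ell_i\,dx+c\cR-C\cJ\Bigr).
\]
Now $\sum_i\int w_i\ell_i\,dx=m(I_\mu(p)-\log m)$ and $\cJ=mJ_\mu(p)/N$, while $\sum_im_i\cA(\mu_i)\leq2(\cR+\cJ)$. Taking the supremum over $p$ proves \eqref{eq:fk}.
\end{proof}

\section{Asymptotic behaviour of the transition values}\label{sec:trans}

Every change in the optimality of $B_n$ takes place between the two values
\begin{align*}
\alpha_n^-&=\inf\{\alpha>0:\lambda_n^*(V,\alpha)<\lambda_n(B_n,\alpha)\},\\
\alpha_n^+&=\sup\{\alpha>0:\lambda_n^*(V,\alpha)=\lambda_n(B_n,\alpha)\}.
\end{align*}
For $n\geq N+1$, the value $\alpha_n$ of \cite{afk} is the smallest positive solution of
\[
\lambda_2\bigl((N+1)^{1/N}B,\alpha r_n\bigr)=\lambda_1(B,\alpha r_n).
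\]
To bound $\alpha_n^+$ we use the competitor of \cite{afk}, with a small hole removed from the large ball. The hole is suggested by Nahon's result \cite{nahon} that a planar minimiser of $\lambda_3$ is never homeomorphic to a disk.

\begin{lemma}\label{lem:upper}
Let $2\leq k\leq\min\{n,N+1\}$ and $R=k^{1/N}$. Suppose that $\lambda_2(RB,\hat\alpha)\leq\lambda_1(B,\hat\alpha)$ for some $\hat\alpha>0$. Then $\lambda_n^*(V,\alpha)<\lambda_n(B_n,\alpha)$ whenever $\alpha r_n\geq\hat\alpha$. If $\log k\geq20$, the hypothesis holds with $\hat\alpha=N/(\log k-16)$.
\end{lemma}

\begin{proof}
Take $r_n=1$ and put $s=\sqrt\lambda$, which increases with $\alpha$. Let $-X(s)$ and $-Y(s)$ be the logarithmic derivatives of $s^{1-N/2}J_{N/2-1}(s)$ and $s^{1-N/2}J_{N/2}(s)$, respectively. Then $\alpha=sX(s)$. The inequality $\lambda_2(RB,\alpha)\leq\lambda$ holds if $Rs\geq j_{N/2,1}$, and otherwise it is equivalent to $F(s):=Y(Rs)-X(s)\geq0$. Bessel's equation gives
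\[
F'=\Bigl[R\bigl(X(s)+Y(Rs)\bigr)-\frac{N-1}s\Bigr]F+\frac1{s^2}\Bigl[(R-1)(\lambda+\alpha^2)-\frac{N-1}R\Bigr].
\]
The last bracket increases with $s$, and $F<0$ near $0$. After multiplication by a positive integrating factor, $F$ therefore first decreases and then, possibly, increases. So $\lambda_2(RB,\alpha)\leq\lambda$ for all $\alpha\geq\hat\alpha$.

For such $\alpha$, restrict the first $N+1$ eigenfunctions of $RB$ to the shell $\{\varepsilon<|x|<R\}$. By symmetry they remain orthogonal, both in $L^2$ and for $Q$. For the first one, $Q(u)-\lambda\|u\|_2^2$ stays negative if $\varepsilon$ is small. The others satisfy $u(0)=0\neq\nabla u(0)$, so for them this nonpositive quantity changes by
\[
-|\nabla u(0)|^2\omega_N\varepsilon^N+\bo(\varepsilon^{N+1})<0 .
\]
The disjoint union of the shell and $n-k$ unit balls thus has $\lambda_n\leq\lambda$ and volume less than $V$. Dilating it to volume $V$ strictly decreases $\lambda_n$ \cite[Lemma~2.13]{afk}.

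For the last assertion, take $a=1/(\log k-16)\leq1/4$ and $\alpha=aN$. We may assume that $Rs<j_{N/2,1}$. Let $G(s)=sJ_{N/2+1}(s)/J_{N/2}(s)=1+sY(s)$. Its partial fraction expansion shows that $G(s)/s^2$ is increasing. The recurrence relation for Bessel functions, \eqref{eq:riccati} and \eqref{eq:gamma} give
\[
G(s)=N-\lambda/\alpha=\alpha-\gamma'(1)/\alpha\geq\alpha-4a .
\]
Since $R\leq2$ and $R-1\geq(\log k)/N$,
\[
RsF(s)=G(Rs)-1-R\alpha\geq R(R-1)\alpha-4aR^2-1\geq a(\log k-16)-1=0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:transition}
Let $C$ be the constant of Theorem~\ref{th:main}. If $\log N\geq20$ and $n\geq N+1$, then
\[
\frac N{\log N+C}\leq\alpha_n^-r_n\leq\alpha_n^+r_n<\alpha_nr_n\leq\frac N{\log N-16}.
\]
In particular, $\alpha_n^\pm/\alpha_n=1+\bo(1/\log N)$ as $N\to\infty$, uniformly in $n\geq N+1$ and $V$. If $\log n\geq20$ and $n\leq N$, then
\[
\frac N{C\log(2n)}\leq\alpha_n^-r_n\leq\alpha_n^+r_n\leq\frac N{\log n-16}.
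\]
\end{theorem}

\begin{proof}
The lower bounds are Theorem~\ref{th:main}, and the upper bounds follow from Lemma~\ref{lem:upper} with $k=\min\{n,N+1\}$. With $\hat\alpha=\alpha_nr_n$, the lemma shows that $B_n$ is not optimal for any $\alpha\geq\alpha_n$. The eigenvalues of a fixed set are continuous in $\alpha$, so non-optimality is an open condition, and hence $\alpha_n^+<\alpha_n$.
\end{proof}

The competitor of Lemma~\ref{lem:upper} also has a smaller sum $\lambda_1+\dots+\lambda_n$ than $B_n$. So Theorem~\ref{th:transition} holds for the transition values of this sum as well.

\section{Discussion}

For $n\geq N+1$ and large $N$, we have determined the quantities $N/(\alpha_n^\pm r_n)$ up to a bounded error. To this accuracy, the mechanism identified in \cite{afk}, in which $N+1$ small balls merge into one, is the first by which equal balls lose their optimality. It does not give the exact transition: the proof that $\alpha_n^+<\alpha_n$ applies in every dimension, including the plane.

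We have not determined the exact transition value, nor whether $\alpha_n^-=\alpha_n^+$, as conjectured in \cite{frke}. Theorem~\ref{th:transition} shows only that their ratio tends to $1$ as $N\to\infty$ with $n\geq N+1$. When $n$ is much smaller than $N$, we have found the order of the transition but not its leading constant. Finally, we have not computed the absolute constant in Theorem~\ref{th:main}, so in a fixed low dimension we claim no numerical improvement on the explicit range of \cite{dls}.

\end{document}
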